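\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\title[Weighted-Laplacian regression with an unknown density]{Minimax rates for weighted-Laplacian regression with an unknown sampling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplacian-eigenmap regression is designed for functions that are smooth with respect to a Laplacian weighted by the sampling density. We determine, up to constants, the minimax risk over these classes when the density is unknown. The result holds on the torus in every dimension $d\ge2$, for every weighted Laplacian, every smoothness $s>0$ of the regression function, every H\"older regularity $\beta>0$ of the density, and any amount of unlabeled data. The rate has three terms. The third dominates for rough densities and is caused by homogenization: oscillations of the density that are too fine to detect change the Laplacian at much larger scales. As consequences we find the exact order of the number of unlabeled points needed to perform as if the density were known, and how this number depends on the normalization of the Laplacian. A single estimator attains the rate adaptively, with no logarithmic loss.
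\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_N$ be independent draws from an unknown density $g$, and suppose that the first $n\le N$ of them come with responses
\begin{equation}\label{model}
Y_i=f(X_i)+\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where the $\varepsilon_i$ are i.i.d.\ standard normal and independent of the covariates. We want to estimate $f$. The case $N=n$ is ordinary supervised regression.

Laplacian-eigenmap methods \cite{BN04} regress the responses on the leading eigenvectors of a graph Laplacian. The graph Laplacian approximates a differential operator $\cL_g$ whose coefficients are powers of $g$. The premise of these methods is therefore that $\cL_g^{s/2}f$ is square integrable for some $s$. This assumption links $f$ to $g$. If $g$ were known, the minimax squared error under it would be $n^{-2s/(2s+d)}$.

Green, Balakrishnan and Tibshirani \cite{GBT23} obtained this rate for the unnormalized graph Laplacian, and Shi, Balasubramanian and Polonik \cite{SBP24} treated a three-parameter family of weighted Laplacians. Both papers assume $g\in C^{s-1}$. For the unnormalized and random walk Laplacians, this makes the smoothness class an ordinary Sobolev class. The link between $f$ and $g$ then disappears, and classical smoothers attain the same rate. When $g$ is less regular, the class really depends on $g$, its members are not classically smooth, and it has to be learned from the covariates. Three basic questions arise. Can the link be exploited? How many unlabeled points does that take? Does the normalization of the Laplacian matter?

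We answer these questions by finding the minimax risk. For a density of H\"older regularity $\beta>0$ on the torus $\T^d$, it is of order
\begin{equation}\label{intro}
n^{-\frac{2s}{2s+d}}\;+\;N^{-\frac{2(\beta+\nu)}{2\beta+d}}\;+\;\frac1n\Big(\frac{n^{4\beta+d}}{N^{8\beta}}\Big)^{\frac{d}{d^2+2\nu(4\beta+d)}};
\end{equation}
see Theorem \ref{main}. The index $\nu\in\{0,1,2\}$ is determined by the normalization. It equals $1$ for the unnormalized and random walk Laplacians and $0$ for the symmetric normalized Laplacian. For one exceptional normalization the third term is absent.

The first term is the cost of regression, and the second is the cost of estimating $g$ in the norm of $H^{-\nu}$. Linearizing in $g$ would predict only these two. The third term shows that this prediction is wrong for rough densities. Its exponent mixes the two sample sizes, and most of our work goes into proving that it is sharp. The proofs have three main ingredients.
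\begin{itemize}
\item For the lower bound we hide a random microstructure in $g$. It leaves the expected density unchanged but alters the effective coefficients of $\cL_g$.
\item For the upper bound we estimate the resolvent of $\cL_g$ by a third-order bias correction. Each band of output frequencies uses its own resolution for $g$, which can be finer than the spacing of the sample.
\item We convert these operator estimates, which are accurate only in mean square on each fixed input, into a regression space of the optimal dimension.
\end{itemize}

\subsection{Related works}

Besides \cite{GBT23,SBP24}, rates for regression on Laplacian eigenvectors are given in \cite{ZS11,LI16} with unlimited unlabeled data and in \cite{SY22} with polynomially many unlabeled points. Rosa and Rousseau \cite{RR24} obtain the classical rates up to logarithms on submanifolds, for every H\"older exponent and without needing unlabeled data. The finite-sample results of \cite{GBT23,SBP24,SY22,RR24} concern classically smooth regression functions. Upper bounds for kernelized Laplacian regularization under a source condition appear in \cite{CPBR21}.

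Lafferty and Wasserman \cite{LW07} showed that some common Laplacian regularizers do not improve minimax rates. Gains from unlabeled data were later proved under cluster assumptions \cite{SNZ08} and for density-sensitive metrics \cite{ASW13}. We know of no published minimax rate for the classes defined by $\cL_g$ itself in the range where they depend on $g$.

The closest work is that of Chaubet and Divol \cite{CD25}, which follows \cite{GLV25}. For $\beta\ge2$ and $d\geq3$ they show that a fixed eigenspace of a weighted Laplacian can be estimated at the minimax rate $N^{-(\beta+1)/(2\beta+d)}$ by plugging in a density estimate. This corresponds to the second term of \eqref{intro} with $\nu=1$. They also estimate eigenvalues by bias correction. Our problem involves a growing number of eigenfunctions with no spectral gap, and its third regime lies outside their range of $\beta$. Divol \cite{Div26} controls the variance of graph Laplacian spectra at a fixed bandwidth for very rough measures.

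Several of our tools come from elsewhere. Third-order bias correction of scalar functionals, with a truncated cubic term, goes back to \cite{BM95,KP96,RLTV08}. The mixture bound is Ingster's \cite{IS03}, and a two-scale lower bound of a similar design is used for treatment effects in \cite{KBRW24}. The second-order expansion of an effective conductivity is classical \cite{Mil02}. Our regression space is a coarse space with fine-scale corrections, in the spirit of \cite{MP14}.

\section{Preliminaries}

\subsection{Weighted Laplacians and weighted Sobolev spaces}

For $w=(p,q,r)\in\mathbb R^3$, the weighted graph Laplacians of \cite{HHOS22} correspond, up to a constant factor, to the operator
\[
\cL_gf=-g^{-p}\dv\big(g^q\nabla(f/g^r)\big).
\]
The unnormalized, random walk and symmetric normalized Laplacians have $w=(1,2,0)$, $(2,2,0)$ and $(\frac32,2,\frac12)$. We work on $\T^d=\mathbb R^d/\mathbb Z^d$. We define $\cL_g$ as the self-adjoint operator on $L^2(g^{p-r}dx)$ given by the form $\int|\nabla(f/g^r)|^2g^q$ with domain $g^rH^1$, so $g$ need not be differentiable. Put
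\[
\|f\|_{s,g}=\|(1+\cL_g)^{s/2}f\|_{L^2(g^{p-r}dx)}.
\]
For integer $s$ and $g\in C^{s-1}$, elliptic regularity makes this norm equivalent to $\|f/g^r\|_{H^s}$, the weighted Sobolev norm of \cite{SBP24}.

For $w=(0,0,0)$ the operator does not involve $g$ and the problem is classical. For every other $w$ we set
\[
\nu=\begin{cases}0&\text{if } r\ne0,\\ 1&\text{if } r=0,\ q\ne0,\\ 2&\text{if } r=q=0.\end{cases}
\]

\subsection{Notation}

We write $\|\cdot\|_P$ for the $L^P(dx)$ norm, $\|\cdot\|=\|\cdot\|_2$, and $e_k(x)=e^{2\pi ik\cdot x}$. Fix a smooth even $\varphi:\mathbb R^d\to[0,1]$ equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. Let $S_h$ be the Fourier multiplier $\varphi(hk)$. It is convolution with a rapidly decaying kernel whose moments of positive order vanish, so
\[
\|u-S_hu\|_\infty\lesssim h^\beta\|u\|_{C^\beta},\qquad \|u-S_hu\|_1\lesssim h^2\|\nabla^2u\|_1 .
\]
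Constants $c,C$ and those implicit in $\lesssim,\asymp$ depend only on $d$, $w$ and the parameters $s,\beta,L,M$ below.

\section{Main results}

\subsection{Assumptions}

Let $d\ge2$, $s,\beta,M>0$ and $L>1$.
\begin{itemize}
\item[(A1)] $g$ is a probability density on $\T^d$ with $g\ge1/L$ and $\|g\|_{C^\beta}\le L$.
\item[(A2)] $\|f\|_{s,g}\le M$ and $\|f\|_\infty\le M$.
\end{itemize}
Here $\|g\|_{C^\beta}$ is the sum of the supremum norms of the derivatives of order at most $\lceil\beta\rceil-1$ and the H\"older seminorms of the highest ones, with exponent $\beta+1-\lceil\beta\rceil$. No relation between $s$, $\beta$ and $d$ is assumed. The minimax risk is
\[
\mathcal R(n,N)=\inf_{\hat f}\ \sup_{(g,f)\text{ satisfying (A1), (A2)}}\E\|\hat f-f\|^2 .
\]

\subsection{Non-adaptive rates}

Let $\rho_1,\rho_2,\rho_3$ be the three terms of \eqref{intro}, except that $\rho_3=0$ when $w=(1,0,0)$. Put $\rho=\rho_1+\rho_2+\rho_3$.

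\begin{Theorem}[Minimax rate]\label{main}
Let $w\ne(0,0,0)$. For all sufficiently large $n$ and all $N\ge n$,
\[
\mathcal R(n,N)\asymp\rho_1+\rho_2+\rho_3 .
\]
\end{Theorem}

Comparing exponents gives the following.

\begin{Corollary}\label{cor}
\emph{(a)} In the supervised case, $\mathcal R(n,n)\asymp n^{-2\bar s/(2\bar s+d)}$, where
\[
\bar s=\min\Big\{s,\ \frac{d(\beta+\nu)}{(d-2\nu)_+},\ \frac{\nu d+2\beta(2\nu+d)}{(d-4\beta)_+}\Big\}.
\]
\emph{(b)} The known-density rate $n^{-2s/(2s+d)}$ is attainable if and only if $N\gtrsim n^a$, where
\[
a=\max\Big\{1,\ \frac{s(2\beta+d)}{(\beta+\nu)(2s+d)},\ \frac{(s-\nu)(4\beta+d)+2\beta d}{4\beta(2s+d)}\Big\}.
\]
A fraction with zero denominator is read as $+\infty$. For $w=(1,0,0)$ the last entries are omitted.
\end{Corollary}

The next result measures what is lost by ignoring the link between $f$ and $g$.

\begin{Proposition}\label{unlinked}
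Let $w\neq(0,0,0)$, and let $\mathcal F$ be the set of all $f$ that satisfy (A2) for some $g$ satisfying (A1). If the covariates in \eqref{model} are uniform, the minimax risk over $\mathcal F$ is at least $c\,n^{-2(\beta+\nu)/(2(\beta+\nu)+d)}$ for large $n$ and every $N$.
\end{Proposition}

\begin{Remark}
If $\nu\ge1$ and $s>\beta+\nu$, then $\bar s>\beta+\nu$. So even without unlabeled data, the link gives a polynomially faster rate than any guarantee that holds for the same regression functions regardless of the design.
\end{Remark}

\begin{Remark}
The third term can be understood as follows. An oscillation of $g$ with wavelength $h$ and amplitude $h^\beta$, filling a cube of side $\ell$, cannot be detected if $N^2\ell^dh^{4\beta+d}\ll1$. It changes the effective coefficients of $\cL_g$ by $h^{2\beta}$, and hence changes $f$ by $\ell^\nu h^{2\beta}$. The responses miss this change if $n\ell^{d+2\nu}h^{4\beta}\ll1$. For $w=(1,0,0)$ the eigenvalue equation $-\Delta f=\lambda gf$ contains $g$ only as a linear factor, and the effect is absent.

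For example, the unnormalized Laplacian with $d=2$ has
\[
\mathcal R(n,n)\asymp n^{-s/(s+1)}+n^{-(1+4\beta)/(2+2\beta)}.
\]
Here $\rho_2=1/n$, so the whole price of not knowing $g$ is due to homogenization.
\end{Remark}

\begin{Remark}
For $r\ne0$ the rate reduces to $n^{-2s/(2s+d)}+N^{-2\beta/(2\beta+d)}$. In our setting, a bound on $g$ in $C^{s-1}$ therefore gives the rate $n^{-2s/(2s+d)}$ at $N=n$, uniformly in $g$, when $r=0$ but not when $r\ne0$.
\end{Remark}

\subsection{Adaptive rates}

\begin{Theorem}[Adaptation]\label{adapt}
Fix $d\geq2$ and a countable set $\mathcal W\subset\mathbb R^3\setminus\{0\}$. There is one estimator $\hat f_{\mathsf{adapt}}$ with the following property. For every $w\in\mathcal W$, all $s,\beta,M>0$ and $L>1$, all sufficiently large $n$ and all $N\ge n$,
\[
\sup_{(g,f)\text{ satisfying (A1), (A2)}}\E\|\hat f_{\mathsf{adapt}}-f\|^2\lesssim\rho .
\]
\end{Theorem}

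\section{Proofs}

Throughout, $n$ is large. Define
\[
h_0=N^{-1/(2\beta+d)},\qquad h(t)=(N^2t^d)^{-1/(4\beta+d)},
\]
and let $\ell_*$ solve $n\ell_*^{d+2\nu}h(\ell_*)^{4\beta}=1$. Then $\rho_2=h_0^{2\beta+2\nu}$ and, unless $w=(1,0,0)$,
\[
\rho_3=(n\ell_*^d)^{-1}=\ell_*^{2\nu}h(\ell_*)^{4\beta}.
\]
The function $h(t)$ decreases and $h(h_0)=h_0$. The function $t^{d+2\nu}h(t)^{4\beta}$ increases and is at most $1/N$ at $h_0$. Hence
\begin{equation}\label{order}
h(\ell_*)\le h_0\le\ell_* .
\end{equation}
In particular $\rho_3\le\rho_2$ when $\nu=0$.

\subsection{Proof of the lower bound in Theorem \ref{main}}

Take a nonzero odd $\theta\in C_c^\infty((-\frac12,\frac12)^d)$ and let $\psi=\Delta\theta$. If $\nu=1$ we also require
\[
c_*:=\tfrac12q(q-1)\|\psi\|^2-q^2\|\nabla\partial_1\theta\|^2\ne0 .
\]
This can be arranged. For $\theta=\theta_0(x)\sin(\lambda x_j)$ with $\theta_0$ even and $\lambda\to\infty$, the ratio $\|\nabla\partial_1\theta\|/\|\psi\|$ tends to $1$ if $j=1$ and to $0$ if $j=2$.

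Let $2h\le\ell\le\frac18$ and $\tau=c_1h^\beta$, with $c_1\le1$ a small constant. Pack $\asymp\ell^{-d}$ disjoint \emph{blocks} into $[-\frac14,\frac14]^d$. Each block is a row of four adjacent \emph{cubes} of side $\ell$. In the concentric half of each cube place $\lfloor\ell/2h\rfloor^d$ disjoint cubical \emph{cells} of side $h$, using the same pattern in every cube. For the cell centered at $y_i$ write $\psi^{[i]}=\psi((\cdot-y_i)/h)$, and likewise for other profiles.

Each block $j$ has a bit $\omega_j$. Its two outer cubes are \emph{filled} if $\omega_j=1$, and its two inner cubes are filled if $\omega_j=0$. The other cubes are empty. Given signs $\xi_i$, put
\begin{equation}\label{family}
g=1+\tau\sum_{i\text{ in filled cubes}}\xi_i\psi^{[i]} .
\end{equation}
This satisfies (A1) for small $c_1$. We use two regimes.
\begin{itemize}
\item[(I)] $\ell=2h$ and all $\xi_i=1$. Put $\sigma=h^{\nu+\beta}$.
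\item[(II)] $\nu\ge1$, $w\ne(1,0,0)$, $(h/\ell)^\nu\le h^\beta$, and the signs are arbitrary. Put $\sigma=\ell^\nu h^{2\beta}$.
\end{itemize}
In both regimes $h^\nu\tau+\ell^\nu\tau^2\le Cc_1\sigma$.

\begin{Lemma}\label{cube}
In either regime, for $h$ small enough depending on $c_1$, there are functions $f_g$ indexed by the densities \eqref{family} with the following properties. The constants $c,C$ do not depend on $c_1$.
\begin{itemize}
\item[(a)] $\|f_g\|_{s,g}+\|f_g\|_\infty\le C$.
\item[(b)] If $g$ and $g'$ differ only in one block, then $\|f_g-f_{g'}\|\le Cc_1\sigma\ell^{d/2}$.
\item[(c)] Each cube $Q$ has a number $a_Q$ and a function $\phi_Q$ supported in $Q$, with $\|\phi_Q\|=1$, such that $\int f_g\phi_Q=a_Q$ whenever $Q$ is empty and $\int f_g\phi_Q\ge a_Q+cc_1^2\sigma\ell^{d/2}$ whenever $Q$ is filled.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $U=(-\frac13,\frac13)^d$ and $\alpha=(\beta\wedge1)/2$. Define $P\in(1,2)$ by $d/P=1+d/2-\alpha$. Then $W^{1,P}\subset L^2$ and $H^1\subset L^{P/(P-1)}$. Also $\tau\le h^\alpha$ and
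\begin{equation}\label{Pgain}
h^\alpha\ell^{d/P}\le\ell^{1+d/2}.
\end{equation}

\emph{Case $\nu=0$.} Only regime (I) occurs. Take $f_g=g^r$, which satisfies $\cL_gf_g=0$. Take $a_Q=0$ and $\phi_Q=\operatorname{sign}(r)\psi^{[i]}/\|\psi^{[i]}\|$, where $i$ is the cell of $Q$. The claims follow from $g^r=1+r(g-1)+O(\tau^2)$.

\emph{Case $\nu=1$.} Fix $f_\circ\in C^\infty(\T^d)$ equal to $x_1$ on $U$, and let $F=-\Delta f_\circ$. Define $f_g$ by
\[
-\dv(g^q\nabla f_g)=F,\qquad\textstyle\int f_g=\int f_\circ .
\]
Since $F=0$ on $U$ and $g-1$ has compact support in $U$, we have $\cL_g^jf_g=(-\Delta)^jf_\circ$ for every $j\ge1$.

Put $b=g^q-1$. Then $\|b\|_{C^\alpha}\lesssim\tau h^{-\alpha}\le h^\alpha$ and $-\Delta(f_g-f_\circ)=\dv(b\nabla f_g)$. The operator $\nabla\Delta^{-1}\dv$ is bounded on $C^\alpha$, so for small $h$
\begin{equation}\label{schauder}
\|\nabla f_g-\nabla f_\circ\|_\infty\lesssim h^\alpha .
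\end{equation}
This proves (a).

Fix a block $B$. Let $g^0$ equal $1$ on $B$ and $g$ elsewhere, and let $f^0$ be the corresponding solution. It also satisfies \eqref{schauder}, and it is harmonic in $B$. Thus $|\nabla^2f^0|\lesssim h^\alpha/\ell$ on the cells of $B$. In the rest of this case, sums run over the cells in the filled cubes of $B$. Put $\mathbf v_i=\nabla f^0(y_i)$ and write
\[
f_g=f^0+z_1+z_2,\qquad z_1=-q\tau h\sum_i\xi_i\,\mathbf v_i\cdot(\nabla\theta)^{[i]} .
\]
Both $z_1$ and $z_2$ have mean zero, and $\|z_1\|\lesssim h\tau\ell^{d/2}$. Since $\Delta z_1=-q\tau\dv\sum_i\xi_i\psi^{[i]}\mathbf v_i$, we obtain
\[
-\Delta z_2=\dv(H+b\nabla z_2),\qquad H=b\mathbf 1_B\nabla(f^0+z_1)-q\tau\sum_i\xi_i\psi^{[i]}\mathbf v_i .
\]
Let $\mathbf e$ be the first coordinate vector, and let $\zeta=\tau^2+\tau h/\ell$. Expand $b$ to second order and use $\xi_i^2=1$, \eqref{schauder} and the bound on $\nabla^2f^0$. This gives
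\begin{equation}\label{flux}
H=\bar H+O(h^\alpha\zeta)\mathbf 1_B,\qquad
\bar H=\tau^2\sum_i\big(\tfrac12q(q-1)\psi^2\mathbf e-q^2\psi\nabla\partial_1\theta\big)^{[i]} .
\end{equation}
The field $\bar H$ does not depend on the signs.

The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^2$ and $L^P$, and $\|b\|_\infty\lesssim\tau$. Hence $\|\nabla z_2\|\lesssim\zeta\ell^{d/2}$ and $\|\nabla z_2\|_P\lesssim\zeta\ell^{d/P}$. By $W^{1,P}\subset L^2$ and \eqref{Pgain},
\[
\|z_2+\Delta^{-1}\dv\bar H\|\lesssim\|H-\bar H+b\nabla z_2\|_P\lesssim\zeta\ell^{1+d/2}.
\]
Let $T$ be translation by $\ell$ along the block. Flipping the bit of $B$ changes $\bar H$ by $\pm(1-T)(1-T^2)$ applied to the corresponding field in the first cube. This operator has symbol $O(\ell|k|)$, so $\Delta^{-1}\dv\bar H$ changes by $O(\tau^2\ell^{1+d/2})$ in $L^2$. Since $\ell\zeta\le Cc_1\sigma$, this proves (b).

For smooth $\chi$ compactly supported in a cube $Q\subset B$, the equation for $f_g$ gives
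\begin{equation}\label{test}
\int f_g\Delta\chi=\int b\nabla f_g\cdot\nabla\chi ,
\end{equation}
which is zero if $Q$ is empty. Suppose $Q$ is filled. In regime (I) take $\chi=h(\partial_1\theta)^{[i]}$. By \eqref{schauder}, the integral is $q\tau h^d(\|\nabla\partial_1\theta\|^2+O(h^\alpha))$. In regime (II) take $\chi$ with $\nabla\chi=\mathbf e$ on the concentric half of $Q$ and $|\Delta\chi|\lesssim1/\ell$. By $\int\psi=0$ and \eqref{flux}, the integral \eqref{test} is
\[
\int_QH\cdot\mathbf e+\int_Qb\,\partial_1z_2=c_*\tau^2\lfloor\ell/2h\rfloor^dh^d+O(h^\alpha\zeta\ell^d).
\]
Here $\zeta\le2h^{2\beta}$, so the first term dominates for small $h$. In both regimes $\|\Delta\chi\|\lesssim\ell^{d/2-1}$, and (c) holds with $\phi_Q=\pm\Delta\chi/\|\Delta\chi\|$.

\emph{Case $\nu=2$.} Put $b=g^p-1$. Since $\psi$ is odd, $\int b$ is the same for all densities in the family. Choose a smooth $F$ with $F=1$ on $U$, $\int F=-\int b$, and derivatives of each order bounded independently of $h$ and $\ell$. Let $f_g=(-\Delta)^{-1}(F+b)$. Since $F+b=g^pF$, we have $\cL_g^{j+1}f_g=(-\Delta)^jF$ for $j\ge0$. This gives (a).

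On a cell of a filled cube,
\[
b=\xi_ip\tau\psi^{[i]}+\xi_i\mathsf o^{[i]}+\mathsf e^{[i]},
\]
where the profile $\mathsf o=O(\tau^3)$ is odd and $\mathsf e=\frac12p(p-1)\tau^2\psi^2+O(\tau^4)$. For (b) we bound the change in $H^{-2}$ caused by one block, treating the three parts in turn. The first contributes $O(h^2\tau\ell^{d/2})$ because $\psi=\Delta\theta$. The second has mean zero on each cell, so its integral against a test function $v$ is at most
\[
C\tau^3h\int_B|\nabla v|\lesssim\tau^3h\ell^{d/P}\|v\|_{H^2}\le\tau^2\ell^{2+d/2}\|v\|_{H^2}.
\]
The third does not depend on the signs. A flip changes it by $O(\tau^2\ell^{2+d/2})$, because $(1-T)(1-T^2)$ has symbol $O(\ell^2|k|^2)$. This proves (b).

Finally, $\int f_g\Delta\chi=-\int\chi-\int b\chi$ for $\chi$ supported in $Q$. In regime (I) take $\chi=\psi^{[i]}$, so that $|\int b\chi|\asymp\tau\ell^d$ when $Q$ is filled. In regime (II) take a cutoff equal to $1$ on the concentric half of $Q$. Then $|\int b\chi|\asymp\tau^2\ell^d$, because $p\notin\{0,1\}$. In both regimes $\|\Delta\chi\|\lesssim\ell^{d/2-2}$, which gives (c).
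\end{proof}

\begin{proof}[Proof of the lower bound and of Proposition \ref{unlinked}]
For $g\equiv1$, the classical construction with disjoint bumps \cite[Chapter 3]{GKKW02} gives $\mathcal R\gtrsim\rho_1$.

Multiply the functions $f_g$ by a fixed constant so that (A2) holds. Draw the bits, and in regime (II) the signs, independently and uniformly. Condition on all bits and signs outside block $j$, and let $\mathbb P_0,\mathbb P_1$ be the laws of the data given $\omega_j=0,1$. Suppose their total variation distance is always at most $\frac12$. The functions $\phi_Q$ of the first cubes of the blocks are orthonormal. By Lemma \ref{cube}(c), any estimator has mean squared error at least $cc_1^4\sigma^2\ell^d$ in each of these coordinates. Summing over the blocks gives
\begin{equation}\label{assouad}
\mathcal R\ge cc_1^4\sigma^2 .
\end{equation}

To bound the distance, first replace the regression function in both mixtures by one fixed $f_g$ occurring in them. By Pinsker's inequality and Lemma \ref{cube}(b), this moves each law by at most $Cc_1(n\sigma^2\ell^d)^{1/2}$. The responses now have the same conditional law under both hypotheses, so it remains to compare the covariates. Let $g^0$ be the density with block $j$ emptied. The $\chi^2$ divergence of either covariate law from $(g^0)^{\otimes N}$ satisfies
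\[
1+\chi^2=\E_{\xi,\xi'}\Big(1+\tau^2h^d\|\psi\|^2\sum_i\xi_i\xi_i'\Big)^N\le
\begin{cases}\exp(Cc_1^2Nh^{2\beta+d})&\text{in (I)},\\ \exp(Cc_1^4N^2\ell^dh^{4\beta+d})&\text{in (II)}.\end{cases}
\]
Here $\xi'$ is an independent copy of $\xi$, the sum has at most $(\ell/h)^d$ terms, and we used $\cosh x\le e^{x^2/2}$.

In regime (I) take $h=h_0$. Then $Nh^{2\beta+d}=1$ and $n\sigma^2\ell^d\lesssim1$. For small $c_1$, \eqref{assouad} gives $\mathcal R\gtrsim\rho_2$.

If $\rho_3>\rho_1\vee\rho_2$, take $\ell=\ell_*$ and $h=h(\ell_*)$. Then $\nu\ge1$ and $\ell\le n^{-1/(2s+d)}$. By \eqref{order}, $\ell^{2\nu}h^{4\beta}>\rho_2\ge h^{2\nu+2\beta}$, so we are in regime (II). Also $n\sigma^2\ell^d=N^2\ell^dh^{4\beta+d}=1$. Thus $\mathcal R\gtrsim\sigma^2=\rho_3$.

For Proposition \ref{unlinked}, use the functions $f_g$ of regime (I) with uniform covariates. Only the condition $n\sigma^2\ell^d\lesssim1$ is needed, so we may take $h=n^{-1/(2\beta+2\nu+d)}$.
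\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{main}}

Reserve half of the labeled pairs. By Lemma \ref{LS}, it suffices to construct from the remaining covariates a linear space $\hat V$ with
\begin{equation}\label{goal}
\dim\hat V\lesssim n\rho,\qquad\E\dist(f,\hat V)^2\lesssim\rho ,
\end{equation}
where distance is measured in $L^2$. We split these covariates into a bounded number of subsamples of size $\asymp N$.

A \emph{pilot} $\hat g$ is $S_{h_0}\mu$ clipped to $[1/(2L),2L]$, where $\mu$ is the empirical measure of one subsample. The kernel of $S_{h_0}$ has supremum and squared $L^2$ norm $O(h_0^{-d})$, so $\sup_x\E|\hat g(x)-g(x)|^2\lesssim h_0^{2\beta}$. By Bernstein's inequality on a grid of polynomial size, with probability at least $1-N^{-15}$,
\begin{equation}\label{good}
\hat g=S_{h_0}\mu\quad\text{and}\quad\|\hat g-g\|_\infty\le Ch_0^\beta\sqrt{\log N}.
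\end{equation}

\subsubsection*{Reductions}
If $r=0$, then $\|\cdot\|_{\nu,g}$ is equivalent to the $H^\nu$ norm. By interpolation, $\|f\|_{H^s}\lesssim M$ for $s\le\nu$. The same bound holds for all $s$ if $w=(0,0,0)$. In these cases trigonometric polynomials of degree $n^{1/(2s+d)}$ satisfy \eqref{goal} with $\rho_1$ in place of $\rho$.

If $r\ne0$, then $u=f/g^r$ satisfies (A2) for the parameter $(p+r,q,0)$, with $CM$ in place of $M$. The rate for that parameter is $O(\rho_1+h_0^{2\beta})$. Indeed, its third term is at most $1/n$ if $\ell_*\ge1$, and at most $h_0^{4\beta}$ otherwise, by \eqref{order}. If $\hat V$ works for $u$, then $\hat g^r\hat V$ works for $f$, because $\E\|(\hat g^r-g^r)u\|^2\lesssim h_0^{2\beta}$.

We therefore assume $r=0$, $\nu\in\{1,2\}$ and $s>\nu$. Define $\ell$ by $\ell^{-d}=n(\rho_1\vee\rho_3)$. Then $\ell^{2s}\le\rho_1$, and $\ell\le\ell_*$ unless $w=(1,0,0)$. Each $\rho_i$ is at most its value at $N=n$, and each of the three entries in Corollary \ref{cor}(a) exceeds $\nu$. Thus $\rho\lesssim n^{-2\nu/(2\nu+d)-c}$ and $\ell\ge n^{-1/(2\nu+d)}$. We can fix $0<\kappa<\min\{1,\beta,s-\nu\}$ such that, for some $c>0$,
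\begin{equation}\label{slack}
\rho\,\ell^{-2\nu-2\kappa}+h_0^{2\beta}\log N\lesssim n^{-c}.
\end{equation}

\subsubsection*{The resolvent as a function of the density}
For a complex function $\gamma$ put
\[
A_\gamma=-\dv(\gamma^q\nabla\,\cdot\,)+\ell^{-2}\gamma^p,\qquad R_\gamma u=A_\gamma^{-1}(\ell^{-2}\gamma^pu).
\]
Let $\mathcal U$ be the open $c_0$-neighborhood in $L^\infty$ of the functions with values in $[1/(2L),2L]$. Take $c_0$ small enough for Lemma \ref{elliptic}, and so that $\gamma^p$ and $\gamma^q$ have real parts bounded below on $\mathcal U$. By the Lax--Milgram lemma, $\gamma\mapsto R_\gamma$ is a holomorphic map from $\mathcal U$ to the operators on $L^2$, bounded uniformly in $\ell$.

We have $R_g=(1+\ell^2\cL_g)^{-1}$. Fix a real $u\in L^2$, and write $z_\gamma=R_\gamma u$ and $z=R_gu$. Then $u-z=\ell^2\cL_gz$ and
\begin{equation}\label{identity}
A_\gamma(z_\gamma-z)=(\gamma^p-g^p)\cL_gz+\dv\big((\gamma^q-g^q)\nabla z\big).
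\end{equation}
The spectral theorem gives
\begin{equation}\label{spectral}
\|z\|_{b,g}\le\ell^{a-b}\|u\|_{a,g}\qquad(0\le a\le b\le a+2).
\end{equation}
Put $[u]=\min\{\|u\|_{\nu+\kappa,g},\ \ell^{-\nu-\kappa}\|u\|\}$. Let $G=|\nabla z|+\ell|\cL_gz|$ if $\nu=1$, and $G=|\cL_gz|$ if $\nu=2$. By \eqref{spectral}, $\|G\|\lesssim\min\{[u],\ell^{-\nu}\|u\|\}$.

Let $t_j=2^{-j}\ell$, and let $J$ be the least $j\ge0$ with $t_j\le h_0$. For $j<J$, let $\Pi_j$ be the Fourier projection onto the band $1/t_j\le|k|\vee\ell^{-1}<2/t_j$. Let $\Pi_J$ project onto all remaining frequencies.

\begin{Lemma}\label{analytic}
Fix $j\le J$, and write $t=t_j$ and $\Phi(\gamma)=\Pi_jR_\gamma u$.
\begin{itemize}
\item[(a)] For $\gamma\in\mathcal U$, $\ \|\Phi(\gamma)-\Phi(g)\|\lesssim t^\nu\|(\gamma-g)G\|$.
\item[(b)] For $\|\gamma-g\|_\infty<c_0$, $\delta\in L^\infty$ and every $k$, $\ |\langle\Phi'(\gamma)\delta,e_k\rangle|\lesssim t^\nu[u]\,\|\delta\|$.
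\item[(c)] For $h\le1$, $\ \|\Phi'(g)(g-S_hg)\|\lesssim(h^{\nu+\beta}+t^\nu h^{2\beta})\|u\|_{\nu,g}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $\cN_P(v)=\|\nabla v\|_P+\ell^{-1}\|v\|_P$.

(a) If $\nu=1$, use $\|\Pi_jv\|\lesssim t\cN_2(v)$ and the energy estimate for \eqref{identity}. If $\nu=2$, the energy estimate gives $\ell^{-2}\|v\|\lesssim\|A_\gamma v\|$, and hence
\begin{equation}\label{H2}
t^{-2}\|\Pi_jv\|\lesssim\|(\ell^{-2}-\Delta)v\|\lesssim\|A_\gamma v\| .
\end{equation}
Apply this to \eqref{identity}.

(b) Differentiate the equation for $z_\gamma$, and use the symmetry of $A_\gamma$ for the bilinear pairing. For $\phi=\Pi_j\phi$ and $v=A_\gamma^{-1}\bar\phi$ we get
\begin{equation}\label{gradient}
\langle\Phi'(\gamma)\delta,\phi\rangle=\int\delta Z,\qquad
Z=p\gamma^{p-1}\big(\cL_gz+\ell^{-2}(z-z_\gamma)\big)v-q\gamma^{q-1}\nabla z_\gamma\cdot\nabla v .
\end{equation}
We must show that $\|Z\|\lesssim t^\nu[u]$ when $\phi=e_k$ with $k$ in the band.

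Let $\nu=1$. Put $P^*=2d/\kappa$ and define $P>2$ by $1/P+1/P^*=1/2$. We can write $\bar e_k=\dv F+\ell^{-1}F_0$ with $\|F\|_\infty+\|F_0\|_\infty\lesssim t$. Lemma \ref{elliptic}(a) gives $\cN_{P^*}(v)\lesssim t$. Morrey's inequality on cubes of side $\ell$ then gives $\|v\|_\infty\lesssim\ell^{1-\kappa/2}t$. By \eqref{identity}, Lemma \ref{elliptic} and \eqref{spectral},
\[
\cN_P(z_\gamma-z)\lesssim\|\nabla z\|_P+\ell^{1-\kappa/2}\|\cL_gz\|\lesssim[u].
\]
H\"older's inequality now bounds each term of $Z$ by $Ct[u]$ in $L^2$.

Let $\nu=2$. The maximum principle gives $\|A_g^{-1}F\|_\infty\lesssim\ell^2\|F\|_\infty$. A Neumann series extends this to $A_\gamma$ when $c_0$ is small. With $v_0=(\ell^{-2}-\Delta)^{-1}\bar e_k$, we have $v=v_0+A_\gamma^{-1}(\ell^{-2}(1-\gamma^p)v_0)$, so $\|v\|_\infty\lesssim t^2$. Also $\ell^{-2}\|z-z_\gamma\|\lesssim\|\cL_gz\|\lesssim[u]$. Since $q=0$, the bound follows.

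(c) Normalize $\|u\|_{\nu,g}=1$, and use \eqref{gradient} with $\gamma=g$ and $\|\phi\|=1$. The function $g-S_hg$ is $O(h^\beta)$ uniformly and is orthogonal to trigonometric polynomials with frequencies $|k|\le1/(2h)$. It suffices to approximate $Z$ in $L^1$ by such a polynomial, within $C(h^\nu+t^\nu h^\beta)$.

If $\nu=1$, then $\cN_2(v)\lesssim t$ and $\|\cL_gv\|\lesssim1$. By \eqref{spectral}, $\|\nabla z\|\lesssim1$ and $\|\nabla^i\cL_gz\|\lesssim\ell^{-1-i}$ for $i=0,1$. Translate one factor of $Z$ at a time, applying Lemma \ref{elliptic}(c) to $\nabla z$ and $\nabla v$. Since $t\le\ell$, this gives
\[
\|Z(\cdot+y)-Z\|_1\lesssim t|y|^{\beta\wedge1}+|y| .
\]
So $S_{2h}Z$ is a suitable approximation.

If $\nu=2$, then \eqref{H2} and its dual form give $\|\nabla^2v\|\lesssim1$ and $\|v\|\lesssim t^2$, hence $\|\nabla v\|\lesssim t$. By \eqref{spectral},
\begin{equation}\label{Lz}
\|\nabla^i\cL_gz\|\lesssim\ell^{-i}\|u\|_{2,g},\qquad i=0,1,2 .
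\end{equation}
Thus $Z_0=v\cL_gz$ satisfies $\|Z_0\|_1\lesssim t^2$ and $\|\nabla^2Z_0\|_1\lesssim1$. A suitable approximation is $p\,S_{4h}(g^{p-1})\,S_{4h}Z_0$.
\end{proof}

Cauchy's estimates extend (a) and (b) to higher derivatives. For $\|\gamma-g\|_\infty\le c_0/2$ and $1\le a\le4$, the symmetric form $\Phi^{(a)}(\gamma)$ satisfies
\begin{align}
\|\Phi^{(a)}(\gamma)[\delta_1,\dots,\delta_a]\|&\lesssim t^\nu[u]\prod_{i}\|\delta_i\|_\infty,\label{C1}\\
|\langle\Phi^{(a)}(\gamma)[\delta_1,\dots,\delta_a],e_k\rangle|&\lesssim t^\nu[u]\,\|\delta_1\|\prod_{i\ge2}\|\delta_i\|_\infty .\label{C2}
\end{align}

\begin{Lemma}[Estimating the resolvent]\label{resolvent}
From four subsamples one can construct a linear operator $\hat R$ on $L^2$ such that, for every fixed $u$,
\[
\E\|(\hat R-R_g)u\|^2\lesssim\min\big\{\rho\,\|u\|_{\nu+\kappa,g}^2,\ n^{-c}\|u\|^2\big\}.
\]
\end{Lemma}

\begin{proof}
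Assume $w\ne(1,0,0)$ until Step 5.

\emph{Step 1: construction.} Take a pilot $\hat g$ and the empirical measures $\mu_1,\mu_2,\mu_3$ of three further subsamples. Set $\Pi_J\hat R=\Pi_JR_{\hat g}$. For $j<J$, let $t=t_j$ and $h=h(t)$, so that $N^{-2/(4\beta+d)}\le h\le h_0$. Put $h'=h\vee N^{-1/d}$, $h''=\sqrt{hh'}$, and
\[
\xi^i_1=S_{h'}\mu_i-\hat g,\qquad\xi^i_2=(S_{h''}-S_{h'})\mu_i,\qquad\xi^i_3=(S_h-S_{h''})\mu_i .
\]
Define
\[
\Pi_j\hat Ru=\hat\Phi:=\Phi(\hat g)+\sum_{a=1}^3\frac1{a!}\sum_{\mathbf b}\Phi^{(a)}(\hat g)[\xi^1_{b_1},\dots,\xi^a_{b_a}].
\]
Here $\mathbf b$ runs over $\{1,2,3\}^a$, omitting $(3,3,3)$ and the permutations of $(2,3,3)$. This is a linear function of $u$, and it depends only on the data.

We always have $\|\xi^i_b\|_\infty\lesssim N^2$, so $\hat R$ has norm $O(N^7)$. The failure of \eqref{good} therefore contributes $O(\|u\|^2/N)$ to the mean squared error. In Steps 2 and 3 we condition on a pilot satisfying \eqref{good}.

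\emph{Step 2: bias.} Put $\delta_b=\E\xi^i_b$. Then $\delta_1+\delta_2+\delta_3=S_hg-\hat g$. By independence, $\E\hat\Phi$ is the cubic Taylor polynomial of $\Phi$ at $\hat g$, evaluated at $S_hg$, minus the omitted terms. By \eqref{C1}, the Taylor remainder is at most
\[
Ct^\nu[u]\,h_0^{4\beta}\log^2N\lesssim t^\nu h^{2\beta}[u].
\]
The omitted terms vanish if $h'=h$. Otherwise $h'^2=N^{-2/d}\le h$, and they are at most $Ct^\nu[u](h'h''^2)^\beta\le Ct^\nu h^{2\beta}[u]$. Hence
\[
\|\E\hat\Phi-\Phi(S_hg)\|\lesssim t^\nu h^{2\beta}[u].
\]
Moreover,
\begin{equation}\label{trunc}
\|\Phi(S_hg)-\Phi(g)\|\lesssim\min\big\{(h^{\nu+\beta}+t^\nu h^{2\beta})\|u\|_{\nu+\kappa,g},\ (t/\ell)^\nu h_0^\beta\|u\|\big\}.
\end{equation}
The first bound follows from Lemma \ref{analytic}(c) and \eqref{C1} with $a=2$. The second follows from Lemma \ref{analytic}(a).

\emph{Step 3: variance.} Let $B_1,B_2,B_3$ be the sets of frequencies of length at most $1/h'$, $1/h''$, $1/h$ respectively. For a linear functional $\Lambda$, the variable $\Lambda(\xi^i_b-\delta_b)$ is a centered sample mean. Parseval's identity and $g\le L$ give
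\begin{equation}\label{linear}
\E|\Lambda(\xi^i_b-\delta_b)|^2\lesssim N^{-1}\sum_{k'\in B_b}|\Lambda(e_{k'})|^2 .
\end{equation}
Expand $\langle\hat\Phi-\E\hat\Phi,e_k\rangle$ by writing $\xi^i_b=\delta_b+(\xi^i_b-\delta_b)$. Each term has a nonempty set $I$ of centered arguments, and its other arguments are uniformly bounded. Apply \eqref{linear} successively in each centered argument. In an argument $i_0\in I$ with the largest $b_i$, sum over frequencies using \eqref{C2} and Bessel's inequality. In the others use $\|e_{k'}\|_\infty=1$. The second moment of the term is then at most
\[
Ct^{2\nu}[u]^2N^{-|I|}\prod_{i\in I\setminus\{i_0\}}|B_{b_i}| .
\]
For $|I|=2$ the product is $O(h^{-d})$. For $|I|=3$, the omissions in Step 1 make it at most $|B_1||B_3|\vee|B_2|^2\lesssim Nh^{-d}$. Summing over the $O(t^{-d})$ frequencies $k$ in the band gives
\[
\E\|\hat\Phi-\E\hat\Phi\|^2\lesssim t^{2\nu-d}\Big(\frac1N+\frac1{N^2h^d}\Big)[u]^2=\Big(\frac{t^{2\nu-d}}N+t^{2\nu}h^{4\beta}\Big)[u]^2 .
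\]

\emph{Step 4: summation.} The bands are orthogonal. By Lemma \ref{analytic}(a) and the pointwise error of the pilot, band $J$ contributes $O(\rho_2[u]^2)$. For the other bands,
\[
\sum_{j<J}\frac{t_j^{2\nu-d}}N\lesssim\rho_2+\frac{\log N}N\lesssim\rho,\qquad\sum_{j<J}h(t_j)^{2\nu+2\beta}\lesssim\rho_2 .
\]
The quantity $t^{2\nu}h(t)^{4\beta}$ is a multiple of a power of $t$. If the exponent is positive, its sum over the $t_j$ is $O(\rho_3)$, since $\ell\le\ell_*$. Otherwise the sum is $O(h_0^{2\nu+4\beta}\log N)=O(\rho_2)$. Using the first bound in \eqref{trunc} proves the first claim of the lemma. Using the second, together with \eqref{slack}, proves the other.

\emph{Step 5: the case $w=(1,0,0)$.} Take $\hat R=R_{\hat g}$. By \eqref{identity} and the dual form of \eqref{H2},
\[
\|(\hat R-R_g)u\|\lesssim\big\|(\ell^{-2}-\Delta)^{-1}\big((\hat g-g)\cL_gz\big)\big\| .
\]
Its mean square is $O(h_0^{2\beta}\|u\|^2)$, which gives the second claim.

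For the first, let $\|u\|_{2,g}=1$. By \eqref{good} we may replace $\hat g$ by $S_{h_0}\mu$. If $\|(\ell^{-2}-\Delta)v\|\le1$, then \eqref{Lz} gives $\|\nabla^2(v\cL_gz)\|_1\lesssim1$. As in Lemma \ref{analytic}(c), the part $S_{h_0}g-g$ therefore contributes $O(h_0^{2+\beta})$ to the norm. Each Fourier coefficient of $(S_{h_0}\mu-S_{h_0}g)\cL_gz$ has variance $O(1/N)$, and these variances sum to $O(h_0^{2\beta})$. The contribution of this part to the mean square is at most a constant times
\[
N^{-1}\sum_{|k|\le1/h_0}(1+|k|)^{-4}+h_0^{4+2\beta}\lesssim\rho .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $m=\lceil s/2\rceil$ and $Q_\gamma=(I-R_\gamma)^m$. By the spectral theorem, $\|Q_gf\|^2\lesssim\ell^{2s}\le\rho$. From independent copies of $\hat R$, form $\hat Q=(I-\hat R_m)\cdots(I-\hat R_1)$. Then
\[
\hat Q-Q_g=\sum_{i=1}^m(I-\hat R_m)\cdots(I-\hat R_{i+1})(R_g-\hat R_i)(I-R_g)^{i-1}.
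\]
Apply Lemma \ref{resolvent} to one factor at a time, conditioning on those to its right. Since $I-R_g$ is a contraction for every norm $\|\cdot\|_{a,g}$, we obtain
\begin{equation}\label{Q}
\E\|\hat Qf\|^2\lesssim\rho,\qquad\E\|(\hat Q-Q_{\hat g})u\|^2\lesssim n^{-c}\|u\|^2\quad\text{for every fixed }u .
\end{equation}
Here $\hat g$ is any pilot. We also used \eqref{good}, \eqref{slack} and the operator norm bound $\|Q_{\hat g}-Q_g\|\lesssim\|\hat g-g\|_\infty$, which follows from Cauchy's estimate.

We now use the approximate equation $\hat Qf\approx0$ to recover the high frequencies of $f$ from its low frequencies. Let $\Pi$ project onto $|k|\le A/\ell$, and let $\Pi^\perp=I-\Pi$. The energy estimate gives $\|\nabla R_{\hat g}u\|\lesssim\ell^{-1}\|u\|$, so $\Pi^\perp R_{\hat g}$ has norm $O(1/A)$. For a large constant $A$, the operator
\[
K=\Pi+\Pi^\perp Q_{\hat g}=I-\Pi^\perp R_{\hat g}\sum_{i<m}(I-R_{\hat g})^i
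\]
is therefore always invertible, with $\|K^{-1}\|\le2$.

Take independent copies $(\hat g_i,K_i,\hat Q_i)$, $i=0,1,\dots$. For a real $v$ in the range of $\Pi$, define $U_0v=0$ and
\[
U_{i+1}v=U_iv+K_i^{-1}\big(v-\Pi U_iv-\Pi^\perp\hat Q_iU_iv\big).
\]
These are linear maps that depend only on the covariates. The error $E_i=U_i\Pi f-f$ satisfies
\[
E_{i+1}=K_i^{-1}\Pi^\perp\big((Q_{\hat g_i}-\hat Q_i)E_i-\hat Q_if\big).
\]
Since $E_i$ is independent of the $i$th copy, \eqref{Q} gives
\[
\E\|E_{i+1}\|^2\le Cn^{-c}\,\E\|E_i\|^2+C\rho .
\]
After $i_*=\lceil1/c\rceil$ steps, $\E\|E_{i_*}\|^2\lesssim\rho$. Let $\hat V$ be the range of $U_{i_*}$. Its dimension is $O(\ell^{-d})=O(n\rho)$, and it contains $U_{i_*}\Pi f$. Only boundedly many subsamples were used. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{adapt}}

\begin{proof}
Discard covariates if necessary so that $N\le n^{\log n}$. This does not change the order of $\rho$. Set aside half of the labeled pairs for validation.

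The estimators constructed above are specified by $w$, by the choice between trigonometric polynomials and the iteration, and by the following tuning parameters: the scale $\ell$; the exponent $\beta$, which enters only through $h_0$ and $h(t)$; the integers $m,i_*,A$; and integer upper bounds for $L$ and $M$. The proof is unaffected, apart from constants, if $\ell$, $h_0$ and the $h(t_j)$ change by bounded factors. Moving $\beta$ by at most $1/\log N$ produces only such changes.

Let $\ell$ range over the dyadic numbers in $[1/n,1]$, and let $\beta$ range over the multiples of $1/\log N$ in $(0,\log n]$. Let the integers range up to $\log n$, and let $w$ range over the first $\lfloor\log n\rfloor$ elements of $\mathcal W$. Replace any candidate that is undefined by zero. This gives $D\le(\log n)^C$ candidates $\hat f_1,\dots,\hat f_D$, all bounded by $B=\log n$. For large $n$, one of them has risk $O(\rho)$, and $M\le B$. Let $\hat f_{\mathsf{adapt}}$ minimize the squared error on the validation sample.

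Condition on the candidates. The variable $(Y-\hat f_i(X))^2-(Y-f(X))^2$ has mean $v_i=\int(\hat f_i-f)^2g$. It satisfies Bernstein's moment condition with variance $CB^2v_i$ and scale $CB^2$. With probability at least $1-2De^{-x}$, its validation average is therefore within $v_i/2+CB^2x/n$ of $v_i$, for every $i$. On that event the selected candidate has $v_i\le3\min_{i'}v_{i'}+CB^2x/n$. Integrating over $x$ gives
\[
\E\|\hat f_{\mathsf{adapt}}-f\|^2\lesssim\rho+\frac{B^2\log(2D)}n\lesssim\rho .\qedhere
\]
\end{proof}

\section{Conclusion}

When smoothness is measured by a density-weighted Laplacian, the covariates carry information about the regression function. Theorems \ref{main} and \ref{adapt} determine how much, for every normalization and every H\"older regularity of the density. For rough densities the limiting factor is homogenization, an effect that a first-order perturbation analysis cannot see.

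Two limitations remain. We have worked on the torus, and have not treated boundaries or unknown manifolds. Also, our estimator is built from continuum operators and is not meant as a practical algorithm. The lower bound applies to all graph-based methods, but we do not know whether the eigenvectors of a suitably reweighted graph can attain the third term of the rate.

\appendix
\section{Auxiliary results}

\subsection{Least squares on an arbitrary space}

The following leave-one-out bound is a variant of results in \cite{FW02,MVZ21}.

\begin{Lemma}\label{LS}
Assume (A1) and $\|f\|_\infty\le M$. Let $V$ be a fixed space of functions of dimension $D$. Let $\hat f$ be a least squares fit in $V$ from $n$ labeled pairs, clipped to $[-M,M]$. Then
\[
\E\|\hat f-f\|^2\lesssim\dist(f,V)^2+D/n .
\]
\end{Lemma}

\begin{proof}
Take $n+1$ independent pairs. Let $H$ be the orthogonal projection onto the evaluations of $V$, and let $\hat y=HY$. Let $\tilde y_i$ be the unclipped prediction at $X_i$ from the other $n$ pairs. If $H_{ii}\le\frac12$, this prediction is unique and $\hat y_i=(1-H_{ii})\tilde y_i+H_{ii}Y_i$. Hence
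\[
(\tilde y_i-f(X_i))^2\le8(\hat y_i-f(X_i))^2+8H_{ii}\varepsilon_i^2,
\]
and clipping only reduces the error. Since $\operatorname{tr}H\le D$, at most $2D$ indices have $H_{ii}>\frac12$. Each has squared error at most $4M^2$ after clipping. Finally,
\[
\E\sum_i(\hat y_i-f(X_i))^2\le(n+1)L\dist(f,V)^2+D .
\]
Sum over $i$, divide by $n+1$, and use exchangeability and $g\ge1/L$.
\end{proof}

\subsection{Elliptic estimates}

Recall that $\cN_a(v)=\|\nabla v\|_a+\ell^{-1}\|v\|_a$, that $0<\kappa<\beta\wedge1$, and that $P^*=2d/\kappa$ and $1/P+1/P^*=1/2$. Sobolev embedding gives $H^{\kappa/2}\subset L^P$.

\begin{Lemma}\label{elliptic}
Assume (A1) and $r=0$. There is $c_0>0$ such that the following hold for $\ell\le c_0$ and complex $\gamma$ with $\|\gamma-g\|_\infty<c_0$.
\begin{itemize}
\item[(a)] For $a\in\{P,P^*\}$, $\ \cN_a\big(A_\gamma^{-1}(\dv F+\ell^{-1}F_0)\big)\lesssim\|F\|_a+\|F_0\|_a$.
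\item[(b)] $\cN_P(A_\gamma^{-1}F_0)\lesssim\ell^{1-\kappa/2}\|F_0\|$.
\item[(c)] $\|\nabla v(\cdot+y)-\nabla v\|\lesssim|y|^{\beta\wedge1}\|\nabla v\|+|y|\,\|\cL_gv\|$.
\item[(d)] $\|\nabla v\|_P\lesssim\|v\|_{1+\kappa,g}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) For constant positive coefficients this is the Mikhlin multiplier theorem, uniformly in $\ell$. For $\gamma=g$, take a smooth partition of unity on whose supports $g$ has small oscillation. By (A1) it can be chosen independently of $g$ and $\ell$. For $v\in W^{1,a}$, apply the constant-coefficient estimate to each piece of $v$. Freezing the coefficients costs a small multiple of the $\cN_a$ norm of that piece. Derivatives of the cutoffs cost $C\ell\,\cN_a(v)$, plus a multiple of the norm of the data. The terms involving $v$ are absorbed when $\ell$ is small. The method of continuity along $1+\lambda(g-1)$, $0\le\lambda\le1$, gives solvability in $W^{1,a}$. A Neumann series extends the estimate to $\gamma$.

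(b) Put $v=(\ell^{-2}-\Delta)^{-1}F_0$. By $H^{\kappa/2}\subset L^P$ and Parseval's identity, $\cN_P(v)\lesssim\ell^{1-\kappa/2}\|F_0\|$. Apply (a) to $F_0=-\dv\nabla v+\ell^{-1}(\ell^{-1}v)$.

(c) Subtract the equation $-\dv(g^q\nabla v)=g^p\cL_gv$ from its translate, and test with $\phi=v(\cdot+y)-v$. The change in the coefficient contributes at most $C|y|^{\beta\wedge1}\|\nabla v\|\|\nabla\phi\|$. After moving the translation onto $\phi$, the right-hand side contributes at most $C|y|\|\cL_gv\|\|\nabla\phi\|$.

(d) For $|y|\le1$, split $v$ at the spectral level $|y|^{-2}$ of $\cL_g$. The gradient of the high part has norm at most $C|y|^\kappa\|v\|_{1+\kappa,g}$. Applying (c) to the low part, we get
\[
\|\nabla v(\cdot+y)-\nabla v\|\lesssim|y|^\kappa\|v\|_{1+\kappa,g}.
\]
This bounds $\nabla v$ in $H^{\kappa/2}$, and hence in $L^P$.
\end{proof}

\end{document}
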